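\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{braket,bm}
\newcommand{\wrec}{\omega_{\rm rec}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}


\begin{abstract}
By replacing the three paths of a contrast interferometer (CI) with four, and ordering the light pulses as a palindrome, we obtain a photon recoil interferometer with no diffraction phase. It retains the CI's immunity to vibrations and its quadratic growth of phase with momentum transfer. Working on the complete ladder of momentum states, we prove that the fringe of every atom has exactly zero phase (modulo $\pi$) at the recoil resonance. This holds for any lattice depth, pulse shape and atomic velocity, with parasitic paths included. We show that the same symmetries cannot protect a three-path CI. The recoil phase can also be reversed at fixed total time. Doing so removes linear intensity drifts to first order and, for ideal mirrors and separated arms, removes atomic interactions to all orders. We close with the limitations of the scheme and its prospects for a fine structure constant measurement with Yb.
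\end{abstract}

\title{Exact cancellation of diffraction phases in four-path recoil interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A matter-wave interferometer converts the energy of an atom into a phase that can be counted \cite{cronin09}. When that energy comes from photon recoil, the phase gives the recoil frequency $\wrec=\hbar k^2/(2m)$, where $k$ is the optical wavenumber and $m$ the atomic mass. The most accurate recoil measurements \cite{parker18,morel20} determine the fine structure constant to better than a part per billion (ppb). Bragg diffraction is well suited to this work because it transfers many photon momenta without changing the internal state. However, each pulse also imprints a diffraction phase, which depends on the local intensity and the atomic velocity \cite{buchner03,muller08}.

The three-path contrast interferometer (CI) \cite{gupta02} is immune to vibrations, and its phase grows as $N^2$ when the outer arms carry momenta $\pm2N\hbar k$. Jamison, Plotkin-Swing and Gupta \cite{jamison14} built a CI with a Yb Bose-Einstein condensate (BEC) and identified diffraction phases and atomic interactions as its two largest systematic effects. They corrected both by modeling. Intensity calibration limited the first correction to $0.1\;{\rm mrad}$ per pulse, and knowledge of the trap limited the second. In a later CI with $112\hbar k$ separation, intensity fluctuations could contribute up to $200\;{\rm mrad}$ of diffraction phase per shot \cite{plotkin18}.

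Several methods now reduce diffraction phases. Estey et al.\ gained a factor of 1500 by combining Bloch oscillations with feedback of the intensity to a zero crossing \cite{estey15}. Zhong et al.\ paired two interferometers so that the phases of two of their four pulses cancel, gaining a factor of six \cite{zhong20}. Magic lattice depths remove the first derivative of the phase with respect to intensity \cite{mcalpine20}. Tailored pulses reach the microradian level in simulations of Mach-Zehnder interferometers, which do not measure recoil \cite{kirsten23,martinez25}. In Bragg recoil experiments the problem persists. Parasitic paths distort the signal \cite{parker16}, and correlations between velocity and intensity were recently found to cause shifts of order $10\;{\rm mrad}$ \cite{iwasaki26}. Raman beam splitters can avoid diffraction phases because they are nearly two-level systems \cite{estey15,dubetsky17}, but Bragg pulses are not.

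Here we give a Bragg recoil interferometer, with the phase scaling of the CI, whose diffraction phase vanishes identically. The cancellation takes place for each atom within each shot, and it needs no model, calibration or special depth. To our knowledge no earlier design has this property. Its ingredients are known. Bragg amplitudes are reciprocal, which cancels the diffraction phase in one port of a Mach-Zehnder interferometer \cite{buchner03,estey15}. Echo signals repeat with the Talbot time for any pulse length \cite{andersen09}. Simultaneous interferometers reject vibrations \cite{chiow09}, and recoil has been measured by moving a pulse at fixed total time \cite{barrett13}. What we add is a geometry in which reciprocity cancels the pulses while leaving the full recoil phase. All results are analytic, and we report no experiment or simulation.

Section \ref{sec:design} describes the interferometer. Section \ref{sec:diff} proves the cancellation, treats open paths and drifts, and explains why a fourth path is needed. Section \ref{sec:int} treats atomic interactions, and Section \ref{sec:future} assesses a future measurement.

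\section{Interferometer Design}
\label{sec:design}
\subsection{Four-Path Interferometer}
We work in the freely falling frame and treat the lattice beams as far-detuned plane waves. An atom then moves on a ladder of states $\ket n$ with momenta $p+2n\hbar k$. Up to a term common to all rungs, its Hamiltonian is
\begin{equation}
\label{eq:H}
\frac{H}{\hbar}=4\wrec\hat n^2+\nu\hat n+\sum_n\big[\Omega(t)\ket{n+1}\bra n+{\rm h.c.}\big],
\end{equation}
where $\nu=2kp/m$ is the Doppler shift. The complex waveform $\Omega(t)$ contains the depth and motion of the lattice, and it may have several tones. Both $\nu$ and the local depth may vary from atom to atom, with any correlation between them. We never truncate the ladder.

We call a group of pulses an element. The reverse of an element of duration $\tau_1$ is the waveform $\tilde\Omega(t)=\Omega^*(\tau_1-t)$. If $\Omega$ has propagator $U$, then
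\begin{equation}
\label{eq:recip}
\tilde\Omega\ \text{ has propagator }\ U\tr\quad\text{for every }\nu .
\end{equation}
To see this, write $U$ as an ordered product of short-time exponentials. Transposition in the basis $\ket n$ reverses their order and replaces $H$ by $H\tr$, which amounts to conjugating $\Omega$.

The interferometer uses three kinds of element. The splitter $S$ divides rung $1$ between rungs $1$ and $N$, and divides $-1$ between $-1$ and $-N$. The mirror $M$ swaps $1\leftrightarrow N$ and $-1\leftrightarrow-N$. The exchange $E$ swaps $N\leftrightarrow-1$ and $1\leftrightarrow-N$. In order of time, the sequence is
\begin{equation}
\label{eq:seq}
S\ \xrightarrow{\ T\ }\ E\ \xrightarrow{\ T'\ }\ M\ \xrightarrow{\ T\ }\ E\ \xrightarrow{\ T'\ }\ S\tr ,
\end{equation}
where the arrows are dark intervals. We require that $E$ and $M$ each equal their own reverse, and that the last element be the reverse of the first. The light, with the dark intervals deleted, is then a palindrome. This property survives multiplication by any constant depth factor. The swaps need not be efficient for the results of Section \ref{sec:diff} to hold.

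We keep $L=T+T'$ fixed and vary
\begin{equation}
x=T-T' ,
\end{equation}
so only the two exchanges move in time. Two clouds start in rungs $\pm1$, far enough apart to be counted separately. We record the fractions $P_\pm$ that return to their initial rungs. These populations take the place of the optical readout of the CI. Table \ref{tab:arms} lists the four intended arms.

\begin{table}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline Arm & Start & $T$ & $T'$ & $T$ & $T'$ & End\\
\hline A & $1$ & $N$ & $-1$ & $-N$ & $1$ & $1$\\
B & $1$ & $1$ & $-N$ & $-1$ & $N$ & $1$\\
\hline C & $-1$ & $-1$ & $N$ & $1$ & $-N$ & $-1$\\
D & $-1$ & $-N$ & $1$ & $N$ & $-1$ & $-1$\\
\hline
\end{tabular}
\caption{Rungs occupied in the four dark intervals. Arms A and B belong to one cloud, and C and D to the other.}
\label{tab:arms}
\end{table}

The mechanism is visible from these arms alone. The elements give A and B the amplitudes
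\begin{align*}
&S_{1,1}\,E_{1,-N}\,M_{-N,-1}\,E_{-1,N}\,S_{N,1},\\
&S_{N,1}\,E_{N,-1}\,M_{-1,-N}\,E_{-N,1}\,S_{1,1}.
\end{align*}
Since $E=E\tr$ and $M=M\tr$, these are the same complex number, which we call $a_+$. Arms C and D likewise share an amplitude $a_-$. The dark intervals do distinguish the arms. Arm A is fast for a time $2T$, while B is fast for $2T'$. Their Doppler phases vanish, and their kinetic phases differ by $-8(N^2-1)\wrec x$. For C and D the sign is opposite.

\subsection{Large $N$ and Vibration Insensitivity}
Suitable elements exist for every $N\ge2$. Let $B_n$ be a two-tone $\pi$ pulse \cite{giese13} with waveform $\Omega_0(t)\cos[4(2n+1)\wrec t]$, where $\Omega_0$ is real and even about the pulse center. In the Bragg limit it swaps $n\leftrightarrow n+1$ and $-n\leftrightarrow-n-1$. Let $Y$ be an even second-order pulse of a static lattice, swapping $1\leftrightarrow-1$. The ramp $R=B_2B_3\cdots B_{N-1}$ carries $\pm N$ to $\pm2$. We take
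\begin{equation}
S=R\tr B_1^{\pi/2},\quad M=R\tr B_1R,\quad E=R\tr YB_1YR,
\end{equation}
where $B_1^{\pi/2}$ is the corresponding $\pi/2$ pulse. Each pulse is its own reverse, so the palindrome condition holds outside the Bragg limit as well.

A displacement of the lattice during element $j$ multiplies its waveform by a phase factor $e^{i\theta_j}$. This replaces its propagator $U_j$ by $e^{i\theta_j\hat n}U_je^{-i\theta_j\hat n}$. From Table \ref{tab:arms}, both ${\rm A}-{\rm B}$ and ${\rm C}-{\rm D}$ acquire the phase
\begin{equation}
\xi=(N-1)(\theta_1-2\theta_3+\theta_5).
\end{equation}
The intended arms therefore give
\begin{gather}
P_\pm=2|a_\pm|^2\big[1+\cos(\xi\mp\Phi/2)\big],\label{eq:ideal}\\
\Phi=16(N^2-1)\wrec x .
\end{gather}
For comparison, the CI signal oscillates with phase $16N^2\wrec T$ \cite{jamison14}.

We add independent, uniformly random phases to the five elements in every shot. The total $\theta_j$ are then independent and uniform, whatever the vibrations between elements may be. As with other simultaneous interferometers \cite{chiow09}, the signal is the correlation of the two outputs. For Eq.~\eqref{eq:ideal} their covariance is
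\begin{equation}
K(x)=2|a_+a_-|^2\cos\Phi .
\end{equation}
We locate the center of a fringe as a zero of
\begin{equation}
\label{eq:err}
\mathcal E(x)=K(x+\delta)-K(x-\delta),
\end{equation}
with $\delta$ about a quarter of a fringe.

\section{Diffraction Phases}
\label{sec:diff}
Real pulses populate many more paths than those of Table \ref{tab:arms}. We now include all of them. Define
\begin{equation}
t_0=\frac{\pi}{4\wrec},\qquad x_0=Jt_0,
\end{equation}
where $t_0$ is half the Talbot time and $J$ is any integer. We call $x=x_0$ a recoil resonance.

\subsection{Exact Cancellation}
The exact return probability of one atom is a periodic function of $\theta_1,\dots,\theta_5$. We define its fringe amplitude $c(x)$ as the Fourier coefficient of $e^{i\xi}$. Without vibrations, $c$ can be measured by cycling the phases, as in magnetic resonance \cite{bodenhausen84}. It includes every parasitic pair of paths that responds to the lattice phases as the intended pair does. Our main result is that, for every palindromic sequence and every $\nu$,
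\begin{equation}
\label{eq:main}
c(x_0+\epsilon)=c^*(x_0-\epsilon).
\end{equation}
In particular, $c$ is real at resonance.

For the proof, allow any five waveforms $\bm\Omega=(\Omega_1,\dots,\Omega_5)$, with their lattice phases included. For an atom starting in rung $n_0$, define
\begin{gather}
W=\big|\bra{n_0}U_5G'U_4GU_3G'U_2GU_1\ket{n_0}\big|^2,\\
G=e^{-4i\wrec T\hat n^2-i\alpha\hat n},\qquad
G'=e^{-4i\wrec T'\hat n^2-i\beta\hat n}.\nonumber
\end{gather}
The physical probability $P$ is the value of $W$ at $\alpha=\nu T$ and $\beta=\nu T'$. Let $\bar P$ be the average of $W$ over $\alpha,\beta\in[0,2\pi)$. Label a path by its rungs $n_1,\dots,n_4$ in the dark intervals. The average keeps just those pairs of paths that agree in both $n_1+n_3$ and $n_2+n_4$. These are the pairs that close for all $T$ and $T'$, so we call $\bar P$ the closed-path signal.

Two identities constrain $W$. First, transposition leaves a diagonal matrix element unchanged, and $G$ and $G'$ are diagonal. Equation \eqref{eq:recip} then gives
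\begin{equation}
W(\bm\Omega;T,T';\alpha,\beta)=W(\tilde{\bm\Omega};T',T;\beta,\alpha),
\end{equation}
where $\tilde{\bm\Omega}=(\tilde\Omega_5,\dots,\tilde\Omega_1)$. Second, $e^{-i\pi n^2}=e^{-i\pi n}$ for integer $n$. Adding $t_0$ to $T$ is therefore the same as adding $\pi$ to $\alpha$, and similarly for $T'$ and $\beta$. After averaging over $\alpha$ and $\beta$ at fixed $L$, these identities read
\begin{equation}
\label{eq:two}
\bar P(\bm\Omega;x)=\bar P(\tilde{\bm\Omega};-x)=\bar P(\bm\Omega;x+2t_0).
\end{equation}
Since $2x_0$ is a whole number of periods, they combine to give
\begin{equation}
\label{eq:sym}
\bar P(\bm\Omega;x_0+\epsilon)=\bar P(\tilde{\bm\Omega};x_0-\epsilon).
\end{equation}
For a palindrome, $\tilde{\bm\Omega}$ differs from $\bm\Omega$ only by the replacement $\theta_j\to-\theta_{6-j}$.

It remains to connect $c$ with $\bar P$. The factors $e^{-i\alpha\hat n}$ and $e^{-i\beta\hat n}$ can be commuted to the end of the sequence, where they become an overall phase. On the way they shift the five lattice phases by
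\[
(0,\ \alpha,\ \alpha+\beta,\ 2\alpha+\beta,\ 2\alpha+2\beta).
\]
This shift leaves $\xi$ unchanged. The coefficient of $e^{i\xi}$ in $W$ is thus independent of $\alpha$ and $\beta$, so it is the same in $P$ as in $\bar P$. The replacement $\theta_j\to-\theta_{6-j}$ sends $\xi$ to $-\xi$. Because $\bar P$ is real, its coefficient of $e^{-i\xi}$ is $c^*$. Taking the coefficient of $e^{i\xi}$ on both sides of Eq.~\eqref{eq:sym} proves Eq.~\eqref{eq:main}.

No path was discarded in this argument, and the dark intervals need not be long. Equation \eqref{eq:main} also survives any average over atoms. Thus a spread of depths and velocities can reduce the fringe but cannot move it. A change of power from one shot to the next produces no fringe phase either. Neither statement holds when diffraction phases are removed by comparing shots with different $T$.

Equation \eqref{eq:sym} also covers the vibration-immune readout. The map $\theta_j\to-\theta_{6-j}$ preserves the uniform distribution, and it is the same map for every atom of both clouds. Hence \emph{the joint distribution of $\bar P_+$ and $\bar P_-$ is identical at $x_0+\epsilon$ and $x_0-\epsilon$.} For the closed-path signal it follows that
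\begin{equation}
\label{eq:null}
\mathcal E(x_0)=0
\end{equation}
exactly, for any $\delta$. Any other statistic, such as a fitted ellipse parameter, may replace $K$. Distortions of the ellipse \cite{parker16} are the same on both sides of the resonance and cause no bias. The conclusion is unchanged by waveform noise whose distribution is the same for both settings and is invariant under $\bm\Omega\to\tilde{\bm\Omega}$.

\subsection{Open Paths}
Unlike Eq.~\eqref{eq:main}, Eq.~\eqref{eq:null} omits pairs of paths that fail to close. It is customary to assume that the velocity spread washes these out. We now show that it does so for long dark intervals.

Let $\tau$ be the total duration of the five elements, and suppose that $\int|\Omega|\,dt\le\Lambda$ for every atom. For each local waveform, let $\nu$ be Gaussian with standard deviation at least $\sigma$. If $T\ge2T'$, the cloud averages obey
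\begin{equation}
\label{eq:open}
|P-\bar P|\le C\exp\left[-\min\left(\frac{T'}{2\tau},\frac{T}{32T'}\right)\right],
\end{equation}
with $\ln C=7+5\Lambda+1/(8\sigma^2\tau^2)$. The same bound holds with $T$ and $T'$ interchanged.

To derive it, pass to the interaction picture of the diagonal terms in Eq.~\eqref{eq:H}. The Hamiltonian divided by $\hbar$ becomes $e^{i\varphi}X+e^{-i\varphi}X^\dagger$, with $\|X(t)\|=|\Omega(t)|$. Here $\varphi(t)$ is $\nu$ times the time so far spent in elements, plus $\alpha$ or $\beta$ for each dark interval already passed. The Dyson series is an entire function of $\nu$, $\alpha$ and $\beta$. For complex values, the anti-Hermitian part of the generator has norm at most $2|\Omega|\sinh|{\rm Im}\,\varphi|$.

Take $|{\rm Im}\,\nu|\le1/(2\tau)$ and $|{\rm Im}\,\alpha|,|{\rm Im}\,\beta|\le1/8$, so that $|{\rm Im}\,\varphi|\le1$. The return amplitude is then bounded by $e^{2\Lambda\sinh1}$. The continuation of $W$ is a product of two such amplitudes and is bounded by $e^{5\Lambda}$. Now expand
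\[
W=\sum_{r,s}Q_{rs}(\nu)e^{-i(r\alpha+s\beta)},\qquad Q_{00}=\bar P .
\]
Shifting the $\alpha$ and $\beta$ contours gives $|Q_{rs}|\le e^{5\Lambda-(|r|+|s|)/8}$ throughout the strip in $\nu$. Next set $\alpha=\nu T$ and $\beta=\nu T'$, and shift the contour of the Gaussian average by $1/(2\tau)$. The $(r,s)$ term is at most
\[
\exp\left[5\Lambda+\frac1{8\sigma^2\tau^2}-\frac{|rT+sT'|}{2\tau}-\frac{|r|+|s|}8\right].
\]
For $(r,s)\ne(0,0)$, either $|rT+sT'|\ge T'$ or $|s|\ge T/(2T')$. Using half of the last term in the exponent, each term is therefore at most
\[
e^{-7}C\,e^{-(|r|+|s|)/16}\,e^{-\min[T'/(2\tau),\,T/(32T')]}.
\]
Since $\sum_{r,s}e^{-(|r|+|s|)/16}=\coth^2(1/32)<e^7$, Eq.~\eqref{eq:open} follows.

Open paths thus disappear for $\tau\ll T'\ll T$, a limit in which $x$ approaches its largest value $L$. The bound ignores the selectivity of the pulses and is too loose to be useful at laboratory time scales. There, accidental closures must be checked, for example by varying $J$ and $L$. In the rest of this section, $K$ refers to the closed-path signal.

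\subsection{Drifts Within a Shot}
Atoms move through the beam, so the depth they see changes during a shot and spoils the palindrome. In the CI, this motion makes the diffraction phase depend on $T$, which is the systematic shift identified in \cite{jamison14}. Here we remove it by reversing the recoil phase. Let $x_\pm$ be the zeros of $\mathcal E$ near $\pm x_0$, with $J>0$. Our estimate of the recoil frequency is
\begin{equation}
\label{eq:est}
\wrec=\frac{\pi J}{2(x_+-x_-)} .
\end{equation}
By the periodicity in Eq.~\eqref{eq:two}, any waveform defect common to the two settings drops out exactly.

Suppose that the depth is multiplied by $1+\eta g(t-t_c)$. Here $t_c$ is the center of the mirror, $\eta$ is small, and the bounded slope $g$ may differ for each atom. We claim that
\begin{equation}
\label{eq:drift}
x_+-x_-=2x_0+O(\eta^2),
\end{equation}
provided the fringe has nonzero slope at $x_0+\delta$.

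Let $t'$ be the value that $t-t_c$ would have at $x=0$. Then $t-t_c=t'+\chi x/2$, where $\chi=1$ in the two exchanges and $\chi=0$ in the other elements. Consider the more general depth factor $1+g(ut'+v\chi)$. The physical drift has $u=\eta$ and $v=\eta x/2$. Let $F(\epsilon;u,v)$ be the covariance at $x=\pm x_0+\epsilon$. By periodicity, it is the same function for both signs. Reversal changes the sign of $t'$ but not of $\chi$, so Eq.~\eqref{eq:sym} gives
\[
F(\epsilon;u,v)=F(-\epsilon;-u,v).
\]
At $u=v=0$, therefore, $F$ and $\partial_vF$ are even in $\epsilon$, while $\partial_uF$ is odd. Expanding Eq.~\eqref{eq:err} to first order in $\epsilon$ and $\eta$, we find
\begin{equation}
\mathcal E(\pm x_0+\epsilon)\simeq2\epsilon\,\partial_\epsilon F+\eta\,(2\partial_uF+\delta\,\partial_vF),
\end{equation}
with all derivatives taken at $(\delta;0,0)$. The terms containing $\pm x_0$ have canceled. Both zeros move by the same amount at first order, which proves Eq.~\eqref{eq:drift}.

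The same proof covers an uncompensated acceleration of the lattice. This multiplies $\Omega$ by $e^{i\eta(t-t_c)^2}$, which equals $e^{i(ut'^2+2v\chi t')}$ apart from constants absorbed in $\theta_2$ and $\theta_4$. Reversal again sends $(u,v)$ to $(-u,v)$.

The intended arms have a further protection. Give each of the five elements its own arbitrary depth. The mirror still adds no phase to ${\rm A}-{\rm B}$ or to ${\rm C}-{\rm D}$, since $M=M\tr$. The first exchange adds $\arg(E_{-1,N}/E_{-N,1})$ to ${\rm A}-{\rm B}$ and $\arg(E_{N,-1}/E_{1,-N})$ to ${\rm C}-{\rm D}$. These are equal, and the second exchange behaves in the same way. For atoms with a common velocity and common depths, only the first and last elements can shift the differential phase, and their times do not depend on $x$.

\subsection{Comparison with Three Paths}
One might hope to protect the CI by a similar choice of pulses. Its signal phase is $\phi_++\phi_--2\phi_0$, for arms in rungs $n_+$, $n_-$ and $n_{\rm mid}$. Each $\theta_j$ enters multiplied by the change in $n_++n_--2n_{\rm mid}$ across element $j$. The arms start together, so vibration immunity requires $n_++n_-=2n_{\rm mid}$ in every dark interval.

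Now replace each element $U$ by $ZUZ$, where $Z=e^{-i\zeta(\hat n-n_c)^2}$ and $n_c$ is the rung on which the element is centered. (Ideal Raman-Nath kicks have no center and are left alone.) This preserves all transition probabilities. It also preserves every relation among elements by transposition, reflection or translation of the ladder, provided $n_c$ is moved with the element. Yet each factor $Z$ changes the signal phase by
\[
-2\zeta\,(n_+-n_{\rm mid})^2 .
\]
All of these terms have the same sign. Unless every element acting on distinct rungs is a Raman-Nath kick, their sum is nonzero. No argument based only on these symmetries can therefore cancel the diffraction phase of a vibration-immune CI. With four arms the corresponding term is proportional to $(n_{\rm A}-n_{\rm B})(n_{\rm A}-n_{\rm C})$, whose sign alternates along Table \ref{tab:arms}.

\section{Atomic Interactions}
\label{sec:int}
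The interaction shifts of a CI depend on $T$ and must be calculated from the density profile \cite{jamison11,jamison14}. In Eq.~\eqref{eq:seq}, the total time and the periods of overlap do not depend on $x$. This allows a cancellation without the mean-field approximation.

We assume short-range interactions and keep only the atoms in the four arms. We take the arms to be spatially disjoint from a time $t_s$ after the splitter until $t_s$ before the last element, where $t_s<\min(T,T')$. We also take $E$ and $M$ to be ideal, giving every atom of an arm the nominal kick and a common phase. The initial many-body state and the action of the first and last elements are arbitrary.

While the arms are disjoint, the Hamiltonian of each is a center-of-mass kinetic energy plus an internal part containing all the interactions. The kicks act only on the center of mass. The internal part therefore evolves for a time $2L-2t_s$, whatever the value of $x$. The center-of-mass motion is that of noninteracting atoms. In units of $2\hbar k/m$, arm A is displaced by
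\[
N(T-t_s)-T'-NT+(T'-t_s)=-(N+1)t_s .
\]
Arm B has the same displacement, and C and D have the opposite one. None depends on $x$. The kinetic phase per atom is $-\Phi/4$ for A and D and $+\Phi/4$ for B and C, apart from terms independent of $x$. Thus $x$ enters the state reaching the last element only through the operator
\begin{equation}
\exp\left[-\frac{i\Phi}4\big(\hat N_{\rm A}-\hat N_{\rm B}-\hat N_{\rm C}+\hat N_{\rm D}\big)\right],
\end{equation}
where $\hat N_{\rm A},\dots,\hat N_{\rm D}$ count the atoms in each arm.

Between $-x_0+\epsilon$ and $x_0+\epsilon$, the angle $\Phi/4$ changes by $2\pi J(N^2-1)$. The two many-body states are therefore identical. Interactions may shift or broaden the fringes, but $x_+-x_-=2x_0$ exactly. Equation \eqref{eq:est} then needs no knowledge of the scattering length, atom number, trap shape or trap turn-off.

Losses make this cancellation imperfect, because they occur at different times in the two settings. We estimate the remainder to first order in the mean field, ignoring the lost atoms. Let $w$ and $w'$ be the efficiencies of $E$ and $M$. For real waveforms at $\nu=0$, reflection and reciprocity make them the same for all arms. Let $\mu(t)$ be the difference in mean-field energy between A and B without these losses. The densities at $x>0$ and at $-x$ differ only while one exchange has occurred and its counterpart has not. The phases of ${\rm A}-{\rm B}$ then differ by
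\begin{equation}
-\frac{1-w}{\hbar}\left[\int_{T'}^{T}\mu\,dt+ww'\int_{L+T'}^{L+T}\mu\,dt\right].
\end{equation}
The fractional shift of $\wrec$ is at most $(1-w)\max|\mu|/[8(N^2-1)\hbar\wrec]$, with the maximum taken over both clouds. The same energy imbalance shifts a CI by $\mu/(4N^2\hbar\wrec)$. At large $N$ the shift is thus reduced by a factor of $(1-w)/2$ or better, and it vanishes for balanced arms.

\section{Future Prospects}
\label{sec:future}
For $^{174}$Yb at $556\;{\rm nm}$, $\wrec=2\pi\times3.7\;{\rm kHz}$ and $t_0=34\;\mu{\rm s}$. With $N=100$, as envisioned in \cite{jamison14}, and $x_0\approx10\;{\rm ms}$, the two settings differ in phase by $7.4\times10^7\;{\rm rad}$. A resolution of $1\;{\rm mrad}$ in that difference would correspond to $0.013\;{\rm ppb}$ in $\wrec$. Table \ref{tab:summary} collects the effects treated above.

\begin{table}
\begin{tabular}{|p{4.3cm}|p{3.6cm}|}
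\hline \textbf{Effect} & \textbf{Shift of $\wrec$}\\
\hline Depth, constant within a shot & Zero\\
\hline Velocity, and its correlation with depth & Zero\\
\hline Closed parasitic paths & Zero\\
\hline Open paths & Absent from $c$; bounded in $K$ by Eq.~\eqref{eq:open}\\
\hline Linear drift of depth or lattice velocity & Second order\\
\hline Interactions, ideal $E$ and $M$ & Zero\\
\hline Interactions, lossy $E$ and $M$ & Proportional to loss times imbalance\\
\hline
\end{tabular}
\caption{Systematic shifts of the four-path interferometer. Each entry holds under the assumptions stated in the text. The last is a first-order estimate.}
\label{tab:summary}
\end{table}

The scheme has costs. Each arm is accelerated through four ramps, like the outer arms of a CI, but the sequence contains eight ramps in all. The exposure to light is therefore about doubled. Noise within a shot, including lattice motion during an element, still produces phase noise, although it causes no bias if its statistics are reversible and the same for the settings being compared.

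Several effects lie outside Eq.~\eqref{eq:H} and are not removed. These include wavefront distortion, beam misalignment, gravity gradients, the finite speed of light, and differences in depth between the arms of one atom. They must be controlled as in other recoil measurements \cite{jamison14,parker18,morel20}. The figure above is accordingly a scale factor and not a projected accuracy.

In summary, a palindrome of five lattice elements with unequal dark intervals measures the recoil frequency with the phase scaling of a contrast interferometer and with no diffraction phase. The cancellation holds on the full momentum ladder, at every depth and velocity. Reversing the recoil phase at fixed total time also suppresses intensity drifts and atomic interactions. Within the stated assumptions, the two corrections that a Yb CI must calculate are replaced by symmetries of the sequence.

\begin{thebibliography}{99}
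\bibitem{cronin09} A. D. Cronin, J. Schmiedmayer, and D. E. Pritchard, Rev. Mod. Phys. \textbf{81}, 1051 (2009).
\bibitem{parker18} R. H. Parker, C. Yu, W. Zhong, B. Estey, and H. M\"uller, Science \textbf{360}, 191 (2018).
\bibitem{morel20} L. Morel, Z. Yao, P. Clad\'e, and S. Guellati-Kh\'elifa, Nature \textbf{588}, 61 (2020).
\bibitem{buchner03} M. B\"uchner, R. Delhuille, A. Miffre, C. Robilliard, J. Vigu\'e, and C. Champenois, Phys. Rev. A \textbf{68}, 013607 (2003).
\bibitem{muller08} H. M\"uller, S.-w. Chiow, and S. Chu, Phys. Rev. A \textbf{77}, 023609 (2008).
\bibitem{gupta02} S. Gupta, K. Dieckmann, Z. Hadzibabic, and D. E. Pritchard, Phys. Rev. Lett. \textbf{89}, 140401 (2002).
\bibitem{jamison14} A. O. Jamison, B. Plotkin-Swing, and S. Gupta, Phys. Rev. A \textbf{90}, 063606 (2014).
\bibitem{plotkin18} B. Plotkin-Swing, D. Gochnauer, K. E. McAlpine, E. S. Cooper, A. O. Jamison, and S. Gupta, Phys. Rev. Lett. \textbf{121}, 133201 (2018).
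\bibitem{estey15} B. Estey, C. Yu, H. M\"uller, P.-C. Kuan, and S.-Y. Lan, Phys. Rev. Lett. \textbf{115}, 083002 (2015).
\bibitem{zhong20} W. Zhong, R. H. Parker, Z. Pagel, C. Yu, and H. M\"uller, Phys. Rev. A \textbf{101}, 053622 (2020).
\bibitem{mcalpine20} K. E. McAlpine, D. Gochnauer, and S. Gupta, Phys. Rev. A \textbf{101}, 023614 (2020).
\bibitem{kirsten23} J.-N. Kirsten-Siem\ss\ et al., Phys. Rev. Lett. \textbf{131}, 033602 (2023).
\bibitem{martinez25} V. J. Mart\'inez-Lahuerta, J.-N. Kirsten-Siem\ss, K. Hammerer, and N. Gaaloul, arXiv:2505.23921.
\bibitem{parker16} R. H. Parker, C. Yu, B. Estey, W. Zhong, E. Huang, and H. M\"uller, Phys. Rev. A \textbf{94}, 053618 (2016).
\bibitem{iwasaki26} Y. Iwasaki, J. Roth, M. Bernstein, A. Christensen, and H. M\"uller, arXiv:2608.21350.
\bibitem{dubetsky17} B. Dubetsky, arXiv:1710.00020.
\bibitem{andersen09} M. F. Andersen and T. Sleator, Phys. Rev. Lett. \textbf{103}, 070402 (2009).
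\bibitem{chiow09} S.-w. Chiow, S. Herrmann, S. Chu, and H. M\"uller, Phys. Rev. Lett. \textbf{103}, 050402 (2009).
\bibitem{barrett13} B. Barrett, A. Carew, S. Beattie, and A. Kumarakrishnan, Phys. Rev. A \textbf{87}, 033626 (2013).
\bibitem{giese13} E. Giese, A. Roura, G. Tackmann, E. M. Rasel, and W. P. Schleich, Phys. Rev. A \textbf{88}, 053608 (2013).
\bibitem{bodenhausen84} G. Bodenhausen, H. Kogler, and R. R. Ernst, J. Magn. Reson. \textbf{58}, 370 (1984).
\bibitem{jamison11} A. O. Jamison, J. N. Kutz, and S. Gupta, Phys. Rev. A \textbf{84}, 043643 (2011).
\end{thebibliography}

\end{document}
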